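\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\ve{\varepsilon}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Exact WKB analysis and path integrals]
{Exact WKB analysis and path integrals: double turning points,
thermal perturbation series, and the failure of resurgence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M60, 81Q20, 40G10}
\maketitle

\begin{abstract}
We show that perturbation theory in one-dimensional quantum mechanics with
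a polynomial potential need not be resurgent. For the potential
$q^2(1+q+q^2)^2$, consider the semiclassical expansion of the partition
function at a fixed low temperature. Its Borel transform has infinitely
many singular points accessible along paths of bounded length, so it is
not endlessly continuable. The same holds in supersymmetric quantum
mechanics for a generic single-well polynomial superpotential. For an
explicit potential of degree ten the Borel transform is not even
continuable without cut in the sense of \'Ecalle. The singularities come
from the jump at a Stokes segment between two double turning points,
summed over all energy levels.
\end{abstract}

\section{Introduction}

Exact WKB analysis, which goes back to Voros \cite{Vor83}, studies the
divergent semiclassical series of a Schr\"odinger equation through their
Borel transforms. The singularities of these transforms make the resummed
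{\em Voros symbols\/} jump, as described by Delabaere, Dillinger, and Pham
\cite{DDP93}. Iwaki and Nakanishi \cite{IN14a,IN14b} identified the jumps
with mutations of cluster algebras, generalized ones if simple poles are
present. Behind this calculus stands \'Ecalle's notion of
{\em resurgence\/} \cite{Eca81,CNP93}. A Borel transform should continue
analytically along every path, apart from a set of singular points which
is finite for paths of bounded length. Since the work of Balian and Bloch
\cite{BB74}, a larger aim has been to put the {\em Feynman path integral\/}
on the same footing, with complex classical orbits as the singular points.

Let us recall the state of this program. Expansions of finite-dimensional
algebraic exponential integrals are resurgent (see \cite{KoS24}). The
resurgence of WKB solutions and of the individual energy levels of
polynomial oscillators is the basis of \cite{DDP93,DDP97,DP99}; see also
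\cite{Nik24}. For path integrals, resurgence is a standard working
hypothesis \cite{DU15}, and Kontsevich and Soibelman \cite{KoS24} give it a
conjectural mathematical framework. Recent supporting studies concern the
partition function of the double well \cite{DS26}, real-time propagators
\cite{Fel26}, and Riemannian heat kernels \cite{LLT26}. The most basic test
case is the vacuum expansion of one anharmonic oscillator at finite
temperature,
\begin{equation}\label{eq:intro}
\operatorname{Tr}e^{-TH/\hbar}\sim\sum_{j\ge0}Z_j(T)\hbar^j,
\qquad H=-\hbar^2\frac{d^2}{dq^2}+V(q).
\end{equation}
We know of no published proof of its resurgence, and of no published
counterexample.

In this paper we show that the expectation fails already in this case.
For every sufficiently large $T$ we obtain the following results
(Theorem \ref{thm:main} and Corollary \ref{cor:main}).

(a). For the single-well potential $V=q^2(1+q+q^2)^2$ the series
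\eqref{eq:intro} is not resurgent. Singular points of its Borel transform
converge geometrically to the action of a complex instanton, and all of
them are reached by paths of bounded length.

(b). The same is true for $V=(W')^2$, and for the supersymmetric potentials
$(W')^2\pm\hbar W''$ of \cite{Wit81}, if $W$ is a generic real polynomial
of even degree at least four with only one real critical point.

(c). For an explicit single-well potential of degree ten, the singular
points accumulate inside a sector of finite opening. Thus the series also
lies outside \'Ecalle's wider class of series continuable without cut.

The mechanism is as follows. Suppose that a Stokes segment joins the bottom
of the well to a complex double turning point, and let $\alpha$ be the
ratio of the frequencies at the two points. The $n$th energy level jumps by
an amount roughly proportional to
$\hbar^{-(1+\alpha)n}/(n!\,\Gamma(\alpha n))$. For fixed $n$ such gamma
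factors are well known \cite{DDP97,ZJ04,AKT09}. They also occur in the study
of real wells with unequal frequencies \cite{DSU20}. The role of complex
orbits in large order behavior was pointed out in \cite{BPV78}. Our
contribution is to control the jump uniformly up to $n$ of order $1/\hbar$,
and to sum over $n$ in the Borel plane. Near the instanton action $S$ the
sum behaves like a power series in $(\xi-S)^{-(1+\alpha)}$ with a finite
radius of convergence. If $\alpha$ is not real, one singularity of this
power series yields infinitely many singularities tending to $S$.

We do not prove that there is a natural boundary. Our examples therefore
do not exclude continuation along all paths avoiding some countable set.
Their potentials are generic among squares, but not among all polynomials.

The paper is organized as follows. Section 2 states the main theorem and
checks its assumptions in the examples. Section 3 proves the uniform jump
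formula. Section 4 sums this formula and locates the singularities.

\section{Thermal perturbation series}

\subsection{Schr\"odinger equation and assumptions}

Put $\eta=1/\hbar$. Let $V$ and $V_1$ be complex polynomials with
$V=q^2+O(q^3)$ and $\deg V_1<\deg V$. We consider
$H=-\eta^{-2}\partial_q^2+V+\eta^{-1}V_1$ and the equation $H\psi=E\psi$,
that is,
\begin{equation}\label{eq:Sch}
\psi''=\eta^2Q\psi,\qquad Q=V(q)-E+\eta^{-1}V_1(q).
\end{equation}

A {\em trajectory of direction $\theta$\/} is an oriented curve along which
$e^{i\theta}\int\sqrt V\,dq$ has constant imaginary part and increasing real
part, for a chosen branch of $\sqrt V$. Near a double zero $q_*$ of $V$,
fix a holomorphic branch and put
\[
w(q)=\int_{q_*}^q\sqrt V\,dq,\qquad \omega=(\sqrt V)'(q_*).
\]
The four curves on which $e^{i\theta}w$ is real are the {\em Stokes curves\/}
from $q_*$. We call {\em positive\/} the two opposite ones on which
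$e^{i\theta}w>0$. At $q_*=0$ we take the branch with $\omega=1$.

\begin{ass}\label{ass}
There are a direction $\theta_0$ and a double zero $c\ne0$ of $V$ with the
following properties.
\begin{itemize}
\item One positive Stokes curve from $0$ is a Stokes segment $\ell$ ending
at $c$. We use at $c$ the branch of $\sqrt V$ continued along $\ell$.
\item The other positive Stokes curve from $0$, and both positive Stokes
curves from $c$, go to infinity without meeting a zero of $V$.
\item The number $\alpha=-1/(\sqrt V)'(c)$ is not real.
\end{itemize}
\end{ass}

We set
\[
S=2\int_\ell\sqrt V\,dq\in e^{-i\theta_0}\bbR_{>0},\qquad \mu=1+\alpha .
\]

\subsection{The perturbation series and resurgence}

Let $\hat E_n(\eta)=(2n+1+V_1(0))\eta^{-1}+\cdots$ be the
Rayleigh--Schr\"odinger series of the $n$th level in the well $q=0$. For
$T>0$ define
\[
\hat Z(\eta)=\sum_{n\ge0}e^{-\eta T\hat E_n(\eta)}=\sum_{j\ge0}Z_j\eta^{-j},
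\qquad
Z_B(\xi)=\sum_{j\ge1}\frac{Z_j}{(j-1)!}\,\xi^{j-1}.
\]
The contribution of the $n$th level to $Z_j$ is $e^{-2Tn}$ times a
polynomial in $n$, so $Z_j$ is well defined. The series $\hat Z$ is the
Feynman diagram expansion, about $q\equiv0$, of the path integral over loops
of period $T$. If $V$ and $V_1$ are real and $V>0$ on $\bbR\setminus\{0\}$,
it is the expansion of $\operatorname{Tr}e^{-\eta TH}$ as $\eta\to+\infty$.

\begin{defn}[\cite{Eca81,CNP93}; see also \cite{KaS20}]
Consider a holomorphic germ at the origin.
\begin{itemize}
\item It is {\em endlessly continuable\/} if for each $L>0$ there is a
finite set $\Omega_L\subset\bbC$ such that the germ continues along every
path of length less than $L$ which starts at $0$ and afterwards avoids
$\Omega_L$.
\item It is {\em continuable without cut\/} if every broken line from $0$
contains finitely many points such that the germ continues along the line
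when each of these points is passed, on either side, by any sufficiently
small half-circle.
\end{itemize}
\end{defn}

A series is usually called resurgent if its Borel transform is endlessly
continuable. The second property is the weaker one.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass} there are $T_0>0$ and $\kappa_0\in\bbC$ such
that the following statements hold for every $T>T_0$.
\par
(a). The series $Z_B$ converges near $0$. For all integers $k$ with
$-k\im\mu$ large there are points
\begin{equation}\label{eq:points}
\xi_k=S+e^{s_k},\qquad s_k=\frac{2\pi ik-2T+\kappa_0}{\mu}+o(1),
\end{equation}
and paths of uniformly bounded length from $0$ to $\xi_k$, such that $Z_B$
continues along each path and tends to infinity at its end point. We have
$\xi_k\to S$, and $Z_B$ is not endlessly continuable.
\par
(b). If $\re\alpha=-1$, then $Z_B$ is not continuable without cut.
\end{thm}

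The proof occupies Sections 3 and 4.

\subsection{Examples}

\begin{cor}\label{cor:main}
Let $V=(W')^2$ with $W(0)=0$, let $\deg V_1<\deg V$, and let $T$ be
sufficiently large.
\par
(a). If $W'=q(1+q+q^2)$, then $Z_B$ is not endlessly continuable.
\par
(b). The same holds for $W'=q\prod_{j=1}^m(1-q/c_j)(1-q/\bar c_j)$,
$m\ge1$, if $(c_j)$ lies outside a proper real-analytic subset of the $m$th
power of the upper half plane.
\par
(c). If $W'=q(1+q^2)\bigl(1+\frac7{100}q+\frac{101}{100}q^2\bigr)$, then
$Z_B$ is not continuable without cut.
\end{cor}

\begin{proof}
Here $\sqrt V=W'$, $S=2W(c)$, and $\alpha=-1/W''(c)$. Suppose that $W'$ has
simple zeros, that a Stokes segment joins $0$ to a zero $c$, and that no
other zero has its critical value on the ray $\bbR_{>0}W(c)$. Then the
second condition of Assumption \ref{ass} holds. Indeed, $W$ maps the three
curves in question into that ray, so the only possible obstruction is a
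second segment from $0$ to $c$. This is excluded by the maximum principle
for $\im(W/W(c))$. Note also that a shortest path, in the metric
$|W'\,dq|$, from $0$ to a nearest other zero of $W'$ is a Stokes segment.

(a). By symmetry $c=e^{2\pi i/3}$ is a nearest zero. We find
$S=-(1+3\sqrt3\,i)/12$ and $\alpha=\frac12-\frac{i}{2\sqrt3}$. Since $S$ is
not real, $W(\bar c)$ is not on the ray.

(b). We exclude multiple zeros, and the conditions $\im W''(c)=0$ and
$\im\bigl(W(c')\overline{W(c)}\bigr)=0$ for distinct non-real zeros $c,c'$
of $W'$. It remains to see that none of these conditions holds identically.
Let the pair $c,\bar c$ be much smaller than all other non-real zeros. Then
\[
W''(c)\approx c/\bar c-1,\qquad W(c)\approx c^2(2-c/\bar c)/12 ,
\]
which settles the first condition and the case $c'=\bar c$. If
$c'\neq\bar c$, let $c',\bar c'$ be the next smallest pair, much smaller
than the remaining ones. Then
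$|c|^2W(c')\approx c'^4\bigl(\frac1{20}-\frac{c'}{30\bar c'}\bigr)\ne0$.
This is independent of $\arg c$, whereas $\arg W(c)$ is not.

(c). Take $c=i$. Then $W''(i)=(1-7i)/50$, so $\alpha=-1-7i$. Put $F=-W$.
We have
\[
\tfrac{d}{dt}F(it)=t(1-t^2)\bigl(1-\tfrac{101}{100}t^2+\tfrac7{100}it\bigr).
\]
Thus $\im F(it)$ increases on $[0,1]$, and
$F(i)=\frac{199}{1200}+\frac{7}{750}i$. The other zero of $W'$ in the upper
half plane is $d=(-7+i\sqrt{40351})/202$. With $q=i+t(d-i)$ we have
\[
F(d)-F(i)=\tfrac{101}{100}(d-i)^3\int_0^1t(1-t)\,q(q+i)(q-\bar d)\,dt .
\]
The argument of $d-i$ is between $189^\circ$ and $190^\circ$. The arguments
of $q$, $q+i$, $q-\bar d$ are within $3^\circ$ of $90^\circ$. So $F(d)-F(i)$
lies in the open second quadrant. Hence $\im F(d)>\im F(i)$, and $F(d)$ is
not on the ray through $F(i)$. The critical values $F(-i)$ and $F(\bar d)$
lie in the lower half plane.

The strip $0<\im F<\im F(i)$ therefore contains no critical value. The
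component of its preimage containing the interval $(0,i)$ maps
biholomorphically onto it. The segment from $0$ to $F(i)$ lifts there to a
Stokes segment from $0$ to $i$.
\end{proof}

\section{Exact WKB analysis with two double turning points}

\subsection{Symbols and WKB solutions}

A {\em symbol\/} is a formal series $\hat f=\sum_{j\ge0}f_j\eta^{-j}$ whose
coefficients are holomorphic on a common domain and satisfy
$|f_j|\le C^{j+1}j!$ locally uniformly. Its {\em truncation\/} is
$f^\sharp=\sum_{j\le\sigma|\eta|}f_j\eta^{-j}$, where $\sigma>0$ is fixed
and sufficiently small. We call a quantity {\em small\/} if it is
$O(e^{-\ve|\eta|})$ for some $\ve>0$. The constant $\ve$ may decrease from
line to line.

A holomorphic function $f$ on a sector at $\eta=\infty$ {\em realizes\/}
$\hat f$ if $\hat f$ is its Gevrey-1 asymptotic expansion, locally uniformly
in the other variables. This means that $f-f^\sharp$ is small. Every symbol
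has a realization in any sector of opening less than $\pi$. Symbols and
realizations are stable under algebraic operations, differentiation,
integration, composition, and the implicit function theorem
\cite{Bal00,Sjo82}. A function of $(E,\eta)$ is {\em of WKB type with
exponent $g$\/} if it equals $e^{\eta\cG}$, where $\cG$ realizes a symbol
near $E=0$ whose leading term takes the value $g$ at $E=0$.

Let $\hat P=-\sqrt{V-E}+O(\eta^{-1})$ be the formal solution of the Riccati
equation $\eta^{-1}P'+P^2=Q$. Away from the turning points it is a symbol
\cite[Chapter 2]{KT05}. Each Stokes sector at $q=\infty$ carries a
subdominant solution of \eqref{eq:Sch}, unique up to a factor and
holomorphic in $(E,\log\eta)$ \cite{Sib75}.

\begin{lem}\label{lem:WKB}
Let a trajectory of direction $\vartheta$ run from $q_0$ to infinity without
meeting a zero of $V$, and let $\psi$ be subdominant at its end. Then
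$P=\psi'/(\eta\psi)$ realizes $\hat P$ for $(q,E)$ near $(q_0,0)$, in every
closed subsector of $|\arg\eta-\vartheta|<\pi/2$.
\end{lem}

\begin{proof}
The trajectory and its neighbors are progressive paths for \eqref{eq:Sch}.
The Liouville--Green theorem \cite[Chapter 6]{Olv74} gives
$P=-\sqrt{V-E}+O(\eta^{-1})$ along them. A realization $\tilde P$ of
$\hat P$ solves the Riccati equation up to a small error. Hence
\begin{equation}\label{eq:contract}
(P-\tilde P)'=\bigl(2\eta\sqrt{V-E}+O(1)\bigr)(P-\tilde P)+\text{small}.
\end{equation}
This equation is contracting at a rate proportional to $|\eta|$ when we
follow the trajectory backwards. Integrating over a fixed arc ending at $q$
shows that $P-\tilde P$ is small.
\end{proof}

\subsection{Reduction to the Weber equation}

Let $q_*$ be a double zero of $V$, and define a local coordinate $z$ by
$z^2/2=w$. For $V_1=0$ the next lemma is due to Aoki, Kawai, and Takei
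\cite{AKT09}. We explain why $V_1$ does no harm. The braces denote the
Schwarzian derivative.

\begin{lem}\label{lem:normal}
There are symbols $\hat z(q,E,\eta)$ and $\hat a(E,\eta)$ near
$(q,E)=(q_*,0)$ with $z_0(q,0)=z$ and $a_0=E/2\omega+O(E^2)$, such that
\begin{equation}\label{eq:normal}
Q=(\hat z')^2(\hat z^2-2\hat a)-\tfrac12\eta^{-2}\{\hat z;q\}.
\end{equation}
\end{lem}

\begin{proof}
The leading terms do not involve $V_1$, so they are those of \cite{AKT09}.
In the coordinate $z_0$ the equation for the $j$th terms prescribes
\[
(z_0^2-2a_0)\,\partial_{z_0}z_j+z_0z_j-a_j
\]
in terms of the earlier ones. For $a_0=0$ this is an invertible operator on
pairs $(z_j,a_j)$, as one sees on Taylor coefficients. It remains
invertible on a fixed disc for small $a_0$. Thus all $z_j$ and $a_j$ are
holomorphic on a fixed polydisc.

For the estimates, let $\hat P_{\rm odd}$ be half the difference of the two
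formal solutions of the Riccati equation. By \eqref{eq:normal}, the form
$\hat P_{\rm odd}\,dq$ is the pull-back by $\hat z$ of the same form for the
potential $z^2-2\hat a$. Its period around both turning points is therefore
$\pm2\pi i\hat a$, so $\hat a$ is a symbol. Next let $|q-q_*|=\varrho$ and
$|E|=r\ll\varrho^2$. Integrate from $q$ around one turning point and back to
$q$ on the other sheet. The result is a symbol in $(q,E)$. It equals the
corresponding Weber integral, which is a symbol in $(z,a)$ evaluated at
$(\hat z,\hat a)$, with nonzero leading $z$-derivative. By the implicit
function theorem $\hat z$ is a symbol near this torus. By the maximum
principle it is a symbol inside.
\end{proof}

Put $\nu=\eta a$. The equation $u''=\eta^2(z^2-2a)u$ has the solutions
$u(z)$ and $u(-z)$, where
\[
u(z)=(2\eta)^{1/4-\nu/2}\,U\bigl(-\nu,\sqrt{2\eta}\,z\bigr)
\]
and $U$ is the parabolic cylinder function. We write $\Wr(f,g)=fg'-f'g$.
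By \cite[\S\S12.2, 12.9]{DLMF},
\begin{equation}\label{eq:Weber}
\Wr\bigl(u(z),u(-z)\bigr)=\frac{\sqrt{2\pi}\,(2\eta)^{1-\nu}}{\Gamma(\frac12-\nu)},
\qquad
u(-z)=(-1)^nu(z)\ \text{ if }\nu=n+\tfrac12,
\end{equation}
and $u\sim z^{\nu-1/2}e^{-\eta z^2/2}$ as $z\to\infty$ in
$|\arg(\sqrt\eta\,z)|<3\pi/4$.

For fixed $z\ne0$ in this sector, $u(z)$ is of WKB type, as a function of
$(a,\eta)$, with exponent $-z^2/2$. To see this, apply Lemma \ref{lem:WKB}
to the Weber equation and integrate $u'/u$ radially from infinity, after
subtracting $-\eta z+(\nu-\frac12)/z$. The Gevrey estimates are integrable
by the scaling $(z,a,\eta)\mapsto(\lambda z,\lambda^2a,\lambda^{-2}\eta)$.

From now on we write $N=n+\frac12$.

\begin{lem}\label{lem:local}
Let $\eta$ lie in a narrow sector around $\arg\eta=\theta$, and let
$\ell_1,\ell_2$ be the positive Stokes curves of direction $\theta$ from
$q_*$. Let $\psi_1,\psi_2$ be solutions of \eqref{eq:Sch} such that
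$\psi_j'/(\eta\psi_j)$ realizes $\hat P$ at each point of $\ell_j$ near
$q_*$. Let $a$ realize $\hat a$, and put $\nu=\eta a$. For sufficiently
small $\varrho,r_0>0$ and $E$ near $0$, each $\psi_j$ can be normalized,
independently of the other, so that the following hold.
\par
(a). $\Wr(\psi_1,\psi_2)=\sqrt{2\pi}\,(2\eta)^{1-\nu}/\Gamma(\frac12-\nu)+\text{small}$.
\par
(b). At the points $q$ with $|z|=\varrho$ on $\ell_j$ and on the two
adjacent Stokes curves, $\psi_j(q)$ is of WKB type with exponent $-w(q)$.
\par
(c). If $N\le r_0|\eta|$, then $\Wr(\psi_1,\psi_2)$ has exactly one zero $E$
with $|\nu-N|<\frac14$, and this zero is simple. At this zero $\nu-N$ is
small and $\psi_2=(-1)^n(1+\text{small})\,\psi_1$, uniformly in $n$.
\end{lem}

\begin{proof}
Choose the sign of $z$ so that $e^{i\theta/2}z>0$ on $\ell_1$. Let
$\tilde z$ realize $\hat z$, and put
\[
u_1=(\tilde z')^{-1/2}u(\tilde z),\qquad u_2=(\tilde z')^{-1/2}u(-\tilde z).
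\]
On a fixed neighborhood of $q_*$ these solve \eqref{eq:Sch} with $Q$
changed by $O(e^{-\ve_1|\eta|})$.

At a fixed point of $\ell_j$ in this neighborhood, $u_j'/(\eta u_j)$
realizes a symbol which solves the Riccati equation. So it realizes
$\hat P$. After decreasing $\ve_1$, it differs there from
$\psi_j'/(\eta\psi_j)$ by $O(e^{-\ve_1|\eta|})$. By the contraction
\eqref{eq:contract} the same bound holds further in on $\ell_j$, at
$|z|=\varrho$, provided $|E|\ll\varrho^2$. The exponent $\ve_1$ does not
depend on $\varrho$.

Normalize $\psi_j$ by $\psi_j=u_j$ at that point. On $|z|\le\varrho$ the
functions $u_j$ and the transfer matrices of \eqref{eq:Sch} are
$O(e^{C\varrho^2|\eta|})$. Variation of constants gives
\[
|\psi_j-u_j|+|\psi_j'-u_j'|=O\bigl(e^{-(\ve_1-C\varrho^2)|\eta|}\bigr),
\qquad |z|\le\varrho .
\]
Fix $\varrho$ with $C\varrho^2\ll\ve_1$. Then (a) follows from
\eqref{eq:Weber}, and (b) from the WKB type of $u$.

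For (c), note that $E\mapsto a(E,\eta)$ is univalent near $0$. We have
\[
\frac{1}{\Gamma(\frac12-\nu)}=\frac{\cos\pi\nu}{\pi}\,\Gamma(\tfrac12+\nu).
\]
For $|\nu-N|\le\frac14$ and $N\le r_0|\eta|$, Stirling's formula shows that
$|(2\eta)^{-\nu}\Gamma(\frac12+\nu)|$ lies between the two values
$\exp(\pm Cr_0\log(1/r_0)|\eta|)$, up to powers of $|\eta|$. Take $r_0$ so
small that this factor is negligible compared with the error in (a).
Rouch\'e's theorem then gives the zero and shows that $\nu-N$ is small, with
an exponent that is a fixed fraction of $\ve_1$. To obtain the last
assertion, compare $\psi_1$ and $\psi_2$ at the point $|z|=\varrho$ of
$\ell_1$. There we use \eqref{eq:Weber} and the bound
$|u_1|^{-1}+|\partial_au_j|=O(e^{C\varrho^2|\eta|})$.
\end{proof}

Below, $r_0$ is always taken so small that the factors
$\exp(Cr_0\log(1/r_0)|\eta|)$ are absorbed by the small errors.

\subsection{Energy levels}

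Let $\hat a$ be the symbol of Lemma \ref{lem:normal} at $q_*=0$, and let
$\hat a_c$ be the one at $q_*=c$. Define symbols in a variable $x$ near $0$ by
\[
\hat a\bigl(\hat\cE(x,\eta),\eta\bigr)=x,\qquad
\hat\cA(x,\eta)=-\hat a_c\bigl(\hat\cE(x,\eta),\eta\bigr).
\]
Their leading terms are
\begin{equation}\label{eq:leading}
\cE_0=2x+O(x^2),\qquad \cA_0=\alpha x+O(x^2).
\end{equation}
We have the Bohr--Sommerfeld rule $\hat E_n=\hat\cE(N/\eta,\eta)$. Indeed,
for this value of $E$ and $q=t/\sqrt\eta$, the formal solution
$(\hat z')^{-1/2}u(\hat z)$ expands in polynomials times $e^{-t^2/2}$,
starting with the $n$th Hermite function. So it is the
Rayleigh--Schr\"odinger eigenfunction.

Let $\psi_0$ be subdominant at the end of the positive Stokes curve from $0$
other than $\ell$. Now turn the direction slightly away from $\theta_0$.
That curve keeps its end. The curve $\ell$ misses $c$, on one side or the
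other according to the sign of the rotation. It then follows one of the
positive Stokes curves from $c$ to infinity. Let $\psi_\pm$ be subdominant
at the end reached for $0<\pm(\vartheta-\theta_0)\le4\ve_0$, where $\ve_0$
is sufficiently small.

\begin{prop}\label{prop:levels}
For each $n$ there are zeros $E_n^\pm(\eta)$ of $\Wr(\psi_0,\psi_\pm)$ which
are holomorphic on
\begin{equation}\label{eq:sector}
|\eta|\ge N/r_0,\qquad
-\tfrac\pi2+\ve_0\le\pm(\arg\eta-\theta_0)\le\tfrac\pi2+2\ve_0 .
\end{equation}
In each narrow subsector, $E_n^\pm-\cE(N/\eta,\eta)$ is small, uniformly in
$n$, where $\cE$ realizes $\hat\cE$.
\end{prop}

\begin{proof}
For $\theta=\arg\eta$ as in \eqref{eq:sector}, choose $\vartheta$ with
$0<\pm(\vartheta-\theta_0)<4\ve_0$ and $|\theta-\vartheta|<\pi/2$. Take a
point close to $0$ on a positive Stokes curve of direction $\theta$. The
trajectory of direction $\vartheta$ from this point stays close to the
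corresponding positive Stokes curve of direction $\vartheta$, and has the
same end. By Lemma \ref{lem:WKB}, Lemma \ref{lem:local} applies to
$\psi_0,\psi_\pm$ near the direction $\theta$. Finitely many narrow sectors
suffice. The zeros agree on overlaps by the uniqueness in
Lemma \ref{lem:local} (c).
\end{proof}

Put $Y_n^\pm=\exp(-\eta TE_n^\pm)$. On the sector \eqref{eq:sector}, whose
opening exceeds $\pi$, this function has the Gevrey-1 expansion
$\hat Y_n=\exp(-\eta T\hat E_n)$. By \eqref{eq:leading},
\begin{equation}\label{eq:Ybound}
|Y_n^\pm|\le C_Te^{-TN}.
\end{equation}
Here and below $C$ is independent of $n$ and $T$, while $C_T$ and $O_T$ may
depend on $T$ but not on $n$.

\subsection{Jump formula}

\begin{prop}\label{prop:jump}
There is a symbol $\hat\cG(x,\eta)$ with $\cG_0(0)=0$, independent of $n$ and
$T$, such that for $\arg\eta=\theta_0$ and $|\eta|\ge N/r_0$ we have
\begin{gather}
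Y_n^+-Y_n^-=e^{-\eta S}\bigl(D_n+O_T(e^{-\ve|\eta|-TN})\bigr),
\label{eq:jump}\\
D_n=T\,\frac{\eta^{N+\eta\cA}}{n!\;\Gamma(\frac12+\eta\cA)}\,
e^{\eta\cG-\eta T\cE}. \label{eq:Dn}
\end{gather}
Here $\cA,\cG,\cE$ are realizations, evaluated at $x=N/\eta$.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:local} with $\theta=\theta_0$. At $0$ it normalizes
$\psi_0$ and $\psi_\pm$. At $c$ it gives other normalizations $\varphi_\pm$
of $\psi_\pm$. In this proof $K$ stands for various functions of WKB type
with exponent $0$, none depending on $n$.

From each point of $\ell$, the trajectory of direction $\theta_0\pm\ve_0$
runs to the end of $\psi_\pm$. So $\psi_\pm'/(\eta\psi_\pm)$ realizes
$\hat P$ along $\ell$. Integrate it from the point $|z|=\varrho$ near $0$ to
the analogous point near $c$, and apply Lemma \ref{lem:local} (b) at both
ends. The functions $w$ based at $0$ and at $c$ differ by $S/2$. Hence
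$\psi_\pm=e^{-\eta S/2}K\varphi_\pm$. With $\nu_c=\eta a_c$,
Lemma \ref{lem:local} (a) at $c$ now gives
\[
\Wr(\psi_+,\psi_-)=e^{-\eta S}
\Bigl(\frac{K\,\eta^{1-\nu_c}}{\Gamma(\frac12-\nu_c)}+\text{small}\Bigr).
\]

Let $F(E)=\Wr(\psi_0,\psi_-)$, so that $F(E_n^-)=0$. By
Lemma \ref{lem:local} (c),
\[
F(E_n^+)=(-1)^n(1+\text{small})\,\Wr(\psi_+,\psi_-)\big|_{E=E_n^+}.
\]
The difference $E_n^+-E_n^-$ is small. Between these two points,
Lemma \ref{lem:local} (a) and Cauchy's estimate give
\[
\partial_EF=(-1)^n\,n!\,\eta^{2-N}K\,(1+\text{small}).
\]
Dividing, we obtain
\[
E_n^+-E_n^-=e^{-\eta S}
\Bigl(\frac{K\,\eta^{N-1-\nu_c}}{n!\;\Gamma(\frac12-\nu_c)}+\text{small}\Bigr).
\]
On the right side we may replace $E_n^+$ by $\cE(N/\eta,\eta)$. Then
$-\nu_c$ becomes $\eta\cA$, and $-K$ becomes $e^{\eta\cG}$. Finally,
\[
Y_n^+-Y_n^-=-\eta T\,(E_n^+-E_n^-)\,e^{-\eta T\cE}
\bigl(1+O_T(e^{-\ve|\eta|})\bigr).\qedhere
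\]
\end{proof}

\begin{rem}
The bracket in \eqref{eq:jump} is the one-instanton term of the jump across
the Stokes segment $\ell$, as in \cite{DDP93,DDP97}. For $E\ne0$ such a jump
is one of the mutations of \cite{IN14a}. Here the Voros symbol of the segment
is evaluated at $E=\hat E_n$, with errors uniform in $n$.
\end{rem}

\section{Singularities of the Borel transform}

\subsection{Estimates for the jump}

Throughout this section $x=N/\eta$ lies on the Riemann surface of the
logarithm, and $T$ is large. Let $D_n^\sharp$ be given by \eqref{eq:Dn} with
$\cA,\cG,\cE$ replaced by their truncations. It is defined for every value
of $\arg\eta$. It is holomorphic except for jumps across the circles
$|\eta|=j/\sigma$, $j\in\mathbb N$. Put
\[
h(x)=\frac{x(1-\log x)+\cA_0(1-\log\cA_0)+\cG_0-T\cE_0}{x},
\]
where $\log\cA_0=\log x+\log(\cA_0/x)$ and the last logarithm is the
principal one. By \eqref{eq:leading} there is a constant $\kappa$,
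independent of $T$, with
\begin{equation}\label{eq:h}
h(x)=-\mu\log x+\kappa-2T+h_*(x),\qquad |h_*(x)|\le C|x|\,(T+|\log x|).
\end{equation}

We shall use the region
\[
\cR=\bigl\{\,|x|\le T^{-2},\ \ |\arg x|\le C_1\bigl(T+\log(1/|x|)\bigr)\bigr\}.
\]
The constant $C_1$ is large and independent of $T$. This region is convex in
the coordinate $\log x$, and $|h_*|\le C/T$ on it.

Since $\eta\cA\approx\alpha N$ and $\alpha$ is not real, Stirling's formula
applies to both gamma factors in \eqref{eq:Dn}. On $\cR$ it gives
\begin{equation}\label{eq:Stirling}
D_n^\sharp=B(x)\,e^{Nh(x)}\bigl(1+O_T(1/N)\bigr),\qquad
B=\frac{T}{2\pi}\,e^{\cG_1-T\cE_1-\cA_1\log\cA_0},
\end{equation}
as $n\to\infty$. For all $n$ it gives
\begin{equation}\label{eq:upper}
|D_n^\sharp|\le C_T\,|x|^{-C}e^{N\re h(x)}.
\end{equation}
The same bound holds for $D_n$ on the ray $\arg\eta=\theta_0$,
$|x|\le r_0$. On this ray $\re(\cE_0/x)\ge1$, so
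\begin{equation}\label{eq:ray}
|D_n|\le C_T\,(|\eta|/N)^{CN}e^{-TN}.
\end{equation}

The bound \eqref{eq:upper} persists if $\cA,\cG,\cE$ are changed by
$O(\eta^{-2})$. On $\cR$ we have $N\re h\le C|\eta|/T$. Cauchy's estimate
therefore shows that on $\cR$
\begin{equation}\label{eq:cuts}
\text{the jumps of $D_n^\sharp$, and $D_n-D_n^\sharp$ on the ray, are }
O_T(e^{-\ve|\eta|}),
\end{equation}
with $\ve$ independent of $n$ and $T$.

For $\re(e^{i\theta_0}\zeta)<0$ define
\begin{equation}\label{eq:Phi}
\Phi_n(\zeta)=\int_{NT^2e^{i\theta_0}}^{\infty e^{i\theta_0}}
D_n^\sharp(\eta)\,e^{\eta\zeta}\,d\eta .
\end{equation}

\subsection{Continuation to the instanton action}

Let $Y_{n,B}$ be the Borel transform of $\hat Y_n$.

\begin{lem}\label{lem:conv}
For $T>1$, the series $Z_B$ converges near $0$ and equals
$\sum_nY_{n,B}$ there.
\end{lem}

\begin{proof}
Write $\hat\cE=\sum e_{kl}x^k\eta^{-l}$, where $|e_{kl}|\le C^{k+l}l!$. Then
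\[
\eta\hat E_n=2N+e_{01}+\hat v,\qquad
\hat v=\sum_{k+l\ge2}e_{kl}N^k\eta^{1-k-l}.
\]
The norm $\|\sum f_j\eta^{-j}\|=\sum|f_j|\rho^j(j+N)^{-j}$ is
submultiplicative. For $j=k+l-1$ we have
$l!\,N^k\le2^{j+1}(j+N)^{j+1}$. Hence $\|\hat v\|\le N$ for a fixed small
$\rho$, and $\|\hat Y_n\|\le C_Te^{-TN}$. Since $(j+N)^j\le j!\,e^{j+N}$,
the coefficient of $\eta^{-j}$ in $\hat Y_n$ is at most
$C_Te^{-(T-1)N}(e/\rho)^jj!$. This bound is summable in $n$.
\end{proof}

\begin{prop}\label{prop:toS}
Put $\zeta_0=-T^{-3}e^{-i\theta_0}$. The function $Z_B$ continues along the
segment from $0$ to $S+\zeta_0$. Near $\zeta=\zeta_0$ we have
\begin{equation}\label{eq:toS}
2\pi i\,Z_B(S+\zeta)=-\sum_{n\ge0}\Phi_n(\zeta)+R(\zeta),
\end{equation}
where $R$ is holomorphic in the disc $|\zeta|<T^{-2}$.
\end{prop}

\begin{proof}
Let $M_n^\pm(\xi;\phi)$ be the integral of $Y_n^\pm e^{\eta\xi}d\eta$ which
starts at $\eta=Ne^{i\theta_0}/r_0$, follows the circle to
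$\arg\eta=\theta_0+\phi$, and then follows the ray to infinity. By
\eqref{eq:Ybound}, the sum $M^\pm(\xi;\phi)=\sum_nM_n^\pm(\xi;\phi)$ is
holomorphic for $\re(e^{i(\theta_0+\phi)}\xi)<0$ and $|\xi|<r_0T$. Different
values of $\phi$ give analytic continuations of each other. We assume
$r_0T>2|S|$.

Put $\phi_1=-\frac\pi2+\ve_0$ and $\phi_2=\frac\pi2+2\ve_0$. Watson's theorem
\cite{Bal00} says that the Borel transform of a Gevrey-1 expansion valid in
a sector of opening greater than $\pi$ is the inverse Laplace integral along
the boundary of the sector. Together with Lemma \ref{lem:conv} it gives
\[
2\pi i\,Z_B(\xi)=M^+(\xi;\phi_2)-M^+(\xi;\phi_1)
\]
for small $\xi$ with $-2\ve_0<\arg(e^{i\theta_0}\xi)<-\ve_0$. For $\phi=0$
we have $M^+-M^-=\Delta$, where
\[
\Delta(\xi)=\sum_n\int_{Ne^{i\theta_0}/r_0}^{\infty e^{i\theta_0}}
(Y_n^+-Y_n^-)\,e^{\eta\xi}\,d\eta .
\]

We estimate $\Delta$ by \eqref{eq:jump} and \eqref{eq:ray}. If
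$\re(e^{i\theta_0}(S-\xi))\ge t$ with $0<t<1$, the $n$th term is at most
$C_T\,t^{-1}(C/t)^{CN}e^{-TN}$. So $\Delta$ is holomorphic for
$\re(e^{i\theta_0}\xi)<|S|-\frac12T^{-3}$. By analytic continuation,
$M^+(\xi;\phi_1)=M^-(\xi;-\phi_2)+\Delta(\xi)$, and hence
\[
2\pi i\,Z_B(\xi)=M^+(\xi;\phi_2)-M^-(\xi;-\phi_2)-\Delta(\xi).
\]
The first two terms are holomorphic for $|\arg(e^{i\theta_0}\xi)|<2\ve_0$
and $|\xi|<r_0T$. This region contains the segment $(0,S]$ and the disc
$|\xi-S|<T^{-2}$.

It remains to compare $\Delta(S+\zeta)$ with $\sum\Phi_n(\zeta)$. They
differ in three ways. The error in \eqref{eq:jump} contributes a sum which
is holomorphic for $|\zeta|<\ve$. So does the replacement of $D_n$ by
$D_n^\sharp$ for $|\eta|\ge NT^2$, by \eqref{eq:cuts}. Finally, the part
$N/r_0\le|\eta|\le NT^2$ of the $n$th integral is entire in $\zeta$. By
\eqref{eq:ray} it is at most $C_TN\exp\bigl(N(C\log T-T+T^2|\zeta|)\bigr)$,
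which is summable for $|\zeta|<T^{-2}$.
\end{proof}

\subsection{Continuation around the instanton action}

Put $s=\log\zeta$, and let $s_0=-3\log T+i(\pi-\theta_0)$ correspond to
$\zeta_0$. With the principal value of $\log\mu$, define
\[
\chi_0(s)=-\mu s-2T+\kappa_0,\qquad \kappa_0=\kappa+\mu(\log\mu-1+i\pi).
\]
For a small constant $\delta>0$ let
\[
\Sigma=\{\,s\mid \re s<1-3\log T,\ \ -3T<\re\chi_0(s)<\delta\,\}.
\]
Since $\mu$ is not real, $\Sigma$ is a half-strip whose sides are not
vertical. It contains $s_0$, because $\re\chi_0(s_0)=-2T+O(\log T)$. On
$\Sigma$ we have $|\im s|\le C(T+|\re s|)$.

\begin{prop}\label{prop:saddle}
There is $\delta>0$, independent of $T$, such that each $\Phi_n$ continues
holomorphically from $s_0$ to $\Sigma$, and
\begin{equation}\label{eq:saddle}
\Phi_n=A(s)\,N^{1/2}e^{N\chi(s)}\bigl(1+O(1/N)\bigr)+O(e^{-\delta N/2})
\end{equation}
as $n\to\infty$, locally uniformly on $\Sigma$. Here $A$ and $\chi$ are
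holomorphic, and $A$ has no zeros. The difference $\chi-\chi_0$ and its
derivative are $O(1/T)$, and they tend to $0$ as $\re s\to-\infty$.
\end{prop}

\begin{proof}
First we may change the contour in \eqref{eq:Phi}. Deform it inside $\cR$,
keeping the initial point $x_1=T^{-2}e^{-i\theta_0}$, and let its end stay in
a direction where $e^{\eta\zeta}$ decays. The integral changes only by the
integrals of the jumps of $D_n^\sharp$ over the arcs swept out. On these
arcs $|\eta|\ge NT^2$. By \eqref{eq:cuts} the change is holomorphic in the
disc $|\zeta|<T^{-2}$ and is $O_T(e^{-N})$ there. It is therefore enough to
give contours in $\cR$ which depend continuously on $s\in\Sigma$, and to
prove \eqref{eq:saddle} for the integrals along them.

Introduce $t=-\eta\zeta/N$, with $\log t=s-i\pi-\log x$. For $s=s_0$ the
original ray is $\arg t=0$. By \eqref{eq:h}, the exponent of
$e^{Nh}e^{\eta\zeta}$ is $N$ times
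\begin{equation}\label{eq:phase}
-t+h(x)=g(t)+\chi_0(s)+h_*(x),\qquad g(t)=\mu-t+\mu\log(t/\mu).
\end{equation}
The function $g$ has a nondegenerate critical point at $t=\mu$, with
$g(\mu)=0$. Let $\beta=\arg\mu\in(-\pi,\pi)$. The contour consists of three
pieces, where $\Lambda$ is a large constant depending only on $\mu$.
\begin{itemize}
\item[(1).] The segment, straight in the coordinate $\log x$, from $x_1$ to
the initial point of (2).
\item[(2).] The spiral $t=\mu\exp(-ve^{-i\beta/2})$, with $v$ decreasing
from $\Lambda$ to $0$.
\item[(3).] The ray $t=\mu+ve^{i\beta/2}$, $v\ge0$.
\end{itemize}
On (2) and (3), $\arg t$ is bounded and $|t|$ is bounded below. So these
pieces lie in $\cR$ if $C_1$ and $T$ are large. Piece (1) lies in $\cR$ by
convexity. On (3) we have $\arg t\to\beta/2$, which is a direction of decay.

On (2), Taylor's formula gives
\[
\re g=-|\mu|\int_0^v(v-y)\,e^{-y\cos(\beta/2)}\cos\bigl(y\sin(\beta/2)\bigr)\,dy<0
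\qquad(v>0).
\]
The sign holds because the cosine transform of a nonzero, decreasing, and
strictly convex function on its support is positive. On (3),
\[
\frac{d}{dv}\re g=-v\,\re\frac{1}{|\mu|+ve^{-i\beta/2}}<0\qquad(v>0),
\]
and $\re g$ tends linearly to $-\infty$. Both pieces meet $t=\mu$ in the
direction of steepest descent. Fix a small neighborhood of $t=\mu$, and
choose $\delta<\frac12$ so that $\re g\le-3\delta$ on the rest of (2) and
(3). There the real part of \eqref{eq:phase} is at most $-\delta$, since
$\re\chi_0<\delta$ and $|h_*|\le C/T$.

On (1), both $\log|t|$ and $\re(-\mu\log x+\kappa-2T)$ are affine
functions, so it suffices to bound them at the end points. At $x_1$ we have
$|t|\le e/T$, and the second function is $-2T+O(\log T)$. At the other end
$|t|=|\mu|e^{-\Lambda\cos(\beta/2)}$, and the second function equals
$\re\chi_0+\re\mu-\Lambda|\mu|\cos(\beta/2)$. For large $\Lambda$ the real
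part of \eqref{eq:phase} is thus at most $-1$ on (1). By \eqref{eq:upper},
everything outside the neighborhood of $t=\mu$ contributes
$O(e^{-\delta N/2})$.

Near $t=\mu$ the term $h_*$ is holomorphic in $(t,s)$. It is $O(1/T)$, and
it tends to $0$ as $\re s\to-\infty$. These bounds also hold on the unit
neighborhood of $\Sigma$. So \eqref{eq:phase} has a unique nondegenerate
critical point near $\mu$, and its critical value $\chi(s)$ has the stated
properties. Move the contour locally onto the steepest descent arc through
this point. We have $d\eta=-N\,dt/\zeta$ and $B\ne0$. Laplace's method and
\eqref{eq:Stirling} now give \eqref{eq:saddle}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:saddle}, the series $\sum_n\Phi_n$ converges locally
uniformly on $\{s\in\Sigma\mid\re\chi(s)<0\}$. This set contains $s_0$. By
\eqref{eq:toS} we obtain an analytic continuation of $Z_B(S+e^s)$ to it.

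Since $\chi-\chi_0\to0$, Rouch\'e's theorem gives points $s_k\in\Sigma$ with
\[
\chi(s_k)=-2\pi ik
\]
for all integers $k$ with $-k\im\mu$ large. They have the form
\eqref{eq:points}. We have $\re(2\pi ik/\mu)=2\pi k\im\mu/|\mu|^2$, so
$\xi_k\to S$.

Join $s_0$ to $s_k$ by going parallel to the sides of $\Sigma$ until
$\re s=\re s_k$, and then vertically. On the first part
$\re\chi=-2T+O(\log T)$. On the second part $\re\chi$ increases strictly to
$0$, because $\im\mu\ne0$ and $\chi'=-\mu+O(1/T)$. The images of these paths
under $s\mapsto S+e^s$ have uniformly bounded length. We precede them by the
segment from $0$ to $S+\zeta_0$.

Put $y=-(\chi(s)+2\pi ik)$. As $s\to s_k$ vertically, $y\to0$ inside a closed
subsector of $\re y>0$. We have $e^{N\chi}=(-1)^ke^{-Ny}$. Hence
\eqref{eq:saddle} gives
\[
\sum_n\Phi_n=(-1)^kA(s)\sum_nN^{1/2}e^{-Ny}+O(|y|^{-1/2})
\sim(-1)^kA(s_k)\,\Gamma(\tfrac32)\,y^{-3/2}.
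\]
Since $A(s_k)\ne0$ and $R$ is holomorphic, $Z_B$ tends to infinity at
$\xi_k$.

Suppose that $Z_B$ were endlessly continuable. Let $L$ exceed the lengths of
our paths by at least $1$, and choose $k$ with $\xi_k\notin\Omega_L$. A small
perturbation of the $k$th path, fixed near its end point, avoids $\Omega_L$.
Then $Z_B$ would be holomorphic at the end point, a contradiction. This
proves (a).

If $\re\alpha=-1$, then $\mu$ is purely imaginary, so $\Sigma$ is horizontal
and $\im s_k$ is bounded. In this case our path follows the segment $[0,S)$
up to the distance $|\xi_k-S|$ from $S$. It then turns around $S$ along a
circle, through an angle bounded independently of $k$.

Consider a broken line which runs from $0$ to slightly beyond $S$, and then
back and forth through $S$ a fixed large number of times. Pass $S$ each time
by a half-circle of the same radius, always turning in the same sense. If
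$Z_B$ were continuable without cut, it would continue along the resulting
paths for every sufficiently small radius. The radial excursions cancel, so
it would continue along the whole circular arc. This is false for the radii
$|\xi_k-S|$, which tend to $0$. This proves (b). \qed

\begin{rem}
The critical point in \eqref{eq:phase} has a classical meaning, which we do
not use in the proof. The condition $\chi=-2\pi ik$ expresses that a complex
orbit of period $T$ runs along the instanton and back, and oscillates $|k|$
times in the well. The energies of these orbits tend geometrically to zero,
and their actions tend to $S$. No single energy level accounts for the
points $\xi_k$, since each $\Phi_n$ is holomorphic on all of $\Sigma$.
\end{rem}

\end{document}
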